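\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}

\theoremstyle{definition}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prp}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{claim}[thm]{\sc Claim}
\newtheorem{fct}[thm]{\sc Fact}
\newtheorem{defi}[thm]{\sc Definition}
\newtheorem{problem}{\sc Problem}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
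\newcommand{\cW}{\mathcal{W}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bS}{\mathbb{S}}
\newcommand{\bK}{\mathbb{K}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\FU}{\mathrm{FU}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\spl}{\operatorname{split}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\sc Laver Ultrafilters and the Existence Problem\\[0.6ex]
for Baumgartner's Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.} We show that it is consistent that there is a Laver
ultrafilter, and hence a nowhere dense ultrafilter, while there are no
scattered ultrafilters. In particular, the existence of a nowhere dense
ultrafilter does not imply the existence of a discrete one, which solves a
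problem recorded by Raghavan and Stepr\=ans. The same method gives a model with
a scattered ultrafilter but no discrete ultrafilter, and a model with a discrete
ultrafilter but no measure zero ultrafilter. Neither contains a $P$-point, which
answers a question left open by Baumgartner. As a consequence, we determine all
provable implications between the existence of $P$-points and of discrete,
countable closed, scattered, Laver, measure zero and nowhere dense ultrafilters.}
\end{quote}

\section{Introduction and Preliminaries}

By a theorem of Shelah \cite{pif}, the existence of $P$-points cannot be proved
in \textsf{ZFC}. Baumgartner \cite{baumgartner} introduced a hierarchy of larger
classes of ultrafilters, defined by the topological size of images in the
Cantor space, and began the study of their existence.

\begin{defi}
An ultrafilter $\cU$ on $\omega$ is \emph{discrete} if every
$F:\omega\to2^\omega$ maps some member of $\cU$ onto a discrete set. Replacing
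the discrete sets by the scattered sets, the nowhere dense sets, the sets with
null closure or the sets with countable closure, we obtain the
\emph{scattered}, \emph{nowhere dense}, \emph{measure zero} and \emph{countable
closed} ultrafilters, respectively.
\end{defi}

Horvath and \"Ozalp \cite{ho} recently added a further class to this list. They
proved that the relativized Laver forcing $\mathbb{L}_{\cU}$ has the Laver
property exactly when $\cU$ satisfies the following condition.

\begin{defi}[\cite{ho}]
$\cU$ is a \emph{Laver ultrafilter} if, given finite partitions $\cP_k$ of
$\omega$ for $k\in\omega$, a single member of $\cU$ meets at most $k+1$ pieces
of each $\cP_k$.\footnote{Any fixed non-decreasing, unbounded, positive bound
defines the same class \cite[Fact 2.2]{ho}.}
\end{defi}

They also showed that rapid $P$-points are Laver, that Laver ultrafilters are
rapid and measure zero, and that the class is closed under sums. The seven
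classes are thus related by the following inclusions.\footnote{The implication
from scattered to measure zero that is listed in the preprint version of
\cite{baumgartner} rests on the assertion that scattered sets have null closure.
This fails already for discrete sets, and so does the implication; compare
Brendle \cite{brendle} and Lemma \ref{lem:M} below.}
\[
\begin{tikzcd}[column sep=1.4em,row sep=1.5em]
 & \text{discrete}\arrow[r] & \text{scattered}\arrow[dr] & \\
P\text{-point}\arrow[ur]\arrow[r] & \text{countable closed}\arrow[ur]\arrow[r]
 & \text{measure zero}\arrow[r] & \text{nowhere dense}\\
 & \text{Laver}\arrow[ur] & &
\end{tikzcd}
\]

All of these classes may be empty at once \cite{nwd}. Much less is known about
models in which some are empty and others are not. Shelah observed that nowhere
dense ultrafilters can exist without $P$-points. Baumgartner
\cite[Section 3]{baumgartner} presents this argument, shows that it breaks down
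for scattered ultrafilters, and leaves open whether the existence of a scattered
ultrafilter yields a $P$-point. Brendle \cite{brendle} characterised the generic
existence of several of the classes, and Horvath and \"Ozalp \cite{ho} obtained
a model without $P$-points in which Laver ultrafilters exist generically.
Raghavan and Stepr\=ans \cite{rs} list as open whether the existence of a
nowhere dense ultrafilter implies that of a discrete ultrafilter. Our main
result answers both questions in the negative.

\begin{thm}\label{thm:main}
Each of the following is consistent relative to \textsf{ZFC}.
\begin{enumerate}[label=(\Alph*)]
\item There is a Laver ultrafilter, but no scattered ultrafilter.
\item There is a countable closed Laver ultrafilter, but no discrete
ultrafilter.
\item There is a discrete, countable closed Laver ultrafilter, but no $P$-point.
\item There is a discrete ultrafilter, but no measure zero ultrafilter.
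\end{enumerate}
\end{thm}

\begin{cor}
Assume that \textsf{ZFC} is consistent, and let $\cC$ and $\cC'$ be two of the
seven classes. Then \textsf{ZFC} proves
``$\cC\neq\emptyset\Rightarrow\cC'\neq\emptyset$'' if and only if the diagram
contains a path from $\cC$ to $\cC'$.
\end{cor}

\begin{proof}
The Laver model contains $P$-points but no Laver ultrafilters (see \cite{ho}),
which settles the case that $\cC'$ is the class of Laver ultrafilters. If $\cC'$
consists of the scattered ultrafilters, the discrete ultrafilters, the
$P$-points or the measure zero ultrafilters, use (A), (B), (C) or (D),
respectively. For the countable closed ultrafilters, use (A) and (D).
\end{proof}

One ingredient is the proof in \cite{ho} that sums of Laver ultrafilters are
Laver. One picks a thin set from each summand, the $i$'th of them inside a
single piece of the $i$'th partition, and takes the union. This argument still
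works if $\cU$ only resembles a sum from the point of view of a countable model,
and the summands may then vary with the model. We will force an ultrafilter
$\cU$ of this kind, none of whose non-principal images lies in the class to be
eliminated. Then we destroy all ultrafilters that have no non-principal image in
common with $\cU$. The summands are eventually destroyed too, but at each stage
of the iteration there are others to replace them, and $\cU$ survives.

The plan of keeping one ultrafilter while destroying the unrelated ones comes
from Shelah's model with a unique selective ultrafilter \cite[Chapter VI]{pif}.
The closest precursor of our $\cU$ is found in Shelah \cite{nice}, where
ultrafilters without $P$-point images are built with a view to their
preservation in countable support iterations. Forcing an ultrafilter with
filters as conditions goes back to Laflamme \cite{laflamme}. Our iterands are a
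variant of the Raghavan--Stepr\=ans version \cite{rs} of the forcing in
\cite{nwd}. The treatment of limit stages adapts the arguments of Blass and
Shelah \cite{bs} and Goldstern \cite{tools}.

The remaining sections have the following content.
\begin{itemize}
\item In \S\ref{sec:limits} we show that the relevant properties pass to limits
of ultrafilters and to approximate limits.
\item In \S\ref{sec:forcing} we introduce the iterands and prove a general
preservation result.
\item In \S\ref{sec:supply} we construct the summands, that is, ultrafilters
surviving a given iteration of length less than $\omega_2$.
\item In \S\ref{sec:models} we force $\cU$ and prove Theorem \ref{thm:main}.
Some questions are collected at the end.
\end{itemize}

\subsection*{Notation and Terminology}

Filters are proper and live on countable sets, by default on $\omega$. A filter
is \emph{free} if it includes the cofinite filter $\Fr$. Existence statements
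refer to non-principal ultrafilters, but in the proofs it is convenient to count
the principal ultrafilters as members of all the above classes. A set is
\emph{$\cF$-positive} if it meets every member of $\cF$. In that case, $\cF|B$
is the filter generated by $\cF$ and the set $B$. The \emph{images} of $\cF$ are
the filters $g(\cF)=\{A:g^{-1}[A]\in\cF\}$, and $g$ is \emph{$\cF$-unbounded} if
$g(\cF)$ is free. Each of the seven classes is closed under images. For filters
$\cE$ and $\cF_m$, put
\[\lim_{m\to\cE}\cF_m:=\{A:\{m:A\in\cF_m\}\in\cE\}.\]

We write $\bQ$ for the set of eventually zero sequences in $2^\omega$, and $[s]$
for the basic clopen set given by $s\in2^{<\omega}$. For $x\neq y$ in
$2^\omega$, $\spl(x,y)$ is the first coordinate at which they differ, and
$\spl(x,x):=0$. Trees are non-empty, and $\suc_T(s)=\{m:s\cat m\in T\}$. If
$\ell$ is a sequence and $J\subseteq\omega$, then $\ell|_J$ is the corresponding
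subsequence. A \emph{submodel} is a countable $N\prec H(\theta)$, for a large
regular $\theta$.

A \emph{Sacks extension} of $\V$ is an extension $\V'$ by a proper forcing with
the Sacks property. Thus, for each sequence $\langle a_k\rangle\in\V'$ of
elements of $\V$, there is a sequence $\langle S_k\rangle\in\V$ of sets of
\emph{candidates} with $a_k\in S_k$ and $|S_k|\le k+1$. We often identify a
filter in $\V$ with the filter it generates in $\V'$. The following is standard.

\begin{fct}\label{fct:sacks}
Let $\V'$ be a Sacks extension of $\V$.
\begin{enumerate}
\item Let $\langle\cE_k\rangle\in\V$ be a sequence of filters, and let
$\langle A_k\rangle\in\V'$ with $A_k\in\cE_k$. Then there is
$\langle A_k'\rangle\in\V$ with $A_k'\in\cE_k$ and $A_k'\subseteq A_k$.
\item If $\cV$ and all terms of $\langle\cU_m\rangle\in\V$ generate ultrafilters
in $\V'$, then $\lim_{m\to\cV}\cU_m$ generates the limit of these ultrafilters.
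\item Every nowhere dense subset of $2^\omega$ in $\V'$ is included in a closed
nowhere dense set coded in $\V$.
\end{enumerate}
\end{fct}

\begin{proof}
For (i), intersect the candidates that lie in $\cE_k$. Item (ii) follows from
(i). For (iii), take $z\in2^\omega$ and an interval partition such that no point
of the set agrees with $z$ on any interval. As no unbounded reals are added, the
partition can be taken in $\V$. Arrange its intervals in consecutive groups, the
$k$'th of size $k+1$. Let $z'\in\V$ agree on the $i$'th interval of each group
with the $i$'th candidate for the restriction of $z$ to that group. The points
that agree with $z'$ on no entire group form the desired set.
\end{proof}

\section{Limits of Ultrafilters}\label{sec:limits}

Discrete ultrafilters are not closed under sums \cite{baumgartner}. The
following notion will ensure that our summands are sufficiently different from
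each other.

\begin{defi}
A non-principal selective ultrafilter $\cR$ is a \emph{root} of the ultrafilter
$\cU$ if $\cR$ is an image of every non-principal image of $\cU$.
\end{defi}

The non-principal images of a selective ultrafilter are isomorphic to it. Hence
a selective ultrafilter is its own root, and two ultrafilters with
non-isomorphic roots have no non-principal image in common.

\begin{lem}\label{lem:limits}
Let $\cU=\lim_{m\to\cV}\cU_m$, where $\cV$ and the $\cU_m$ are ultrafilters and
$\cV$ is non-principal.
\begin{enumerate}
\item If $\cV$ and all $\cU_m$ are Laver, then so is $\cU$.
\item If $\cV$ and all $\cU_m$ are countable closed, then so is $\cU$.
\item If $\cV$ is discrete with root $\cR$, and the $\cU_m$ are discrete with
pairwise non-isomorphic roots, then $\cU$ is discrete with root $\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $\cU$ is an image of a sum of non-principal Laver ultrafilters, so
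\cite[Fact 3.1 and Proposition 3.4]{ho} apply. For the other two items, let
$F:\omega\to2^\omega$, and let $y_m$ be the limit of $F$ along $\cU_m$.

For (ii), we argue as Baumgartner does for measure zero ultrafilters. Choose
$A\in\cV$ such that $\{y_m:m\in A\}$ has countable closure, and $B_m\in\cU_m$
such that $F[B_m]\subseteq[y_m|_m]$ and $F[B_m]$ has countable closure. The
closures of these sets cover the closure of $F[\bigcup_{m\in A}B_m]$.

For (iii), we first note the following.

\begin{claim}\label{claim:sep}
For any ultrafilters $\cW_m$ on $\omega$, there are $A\in\cV$ and $C_m\in\cW_m$
such that for $m,m'\in A$, the sets $C_m$ and $C_{m'}$ are equal if
$\cW_m=\cW_{m'}$ and disjoint otherwise.
\end{claim}

\begin{proof}
Choose sets $D_k$, $k\in\omega$, that distinguish any two distinct $\cW_m$, and
let $z_m(k)=1$ if and only if $D_k\in\cW_m$. Take $A\in\cV$ such that
$\{z_m:m\in A\}\subseteq2^\omega$ is discrete. Let $s_m$ be the shortest initial
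segment of $z_m$ that isolates it in this set. Distinct $s_m$ are incompatible,
so we can put
$C_m:=\{n:\forall k<|s_m|\,(n\in D_k\leftrightarrow s_m(k)=1)\}$.
\end{proof}

Choose $A\in\cV$ such that $\{y_m:m\in A\}$ is discrete, and pairwise disjoint
open neighbourhoods $O_y$ of its points. If $F^{-1}(y_m)\in\cU_m$ for
$\cV$-almost all $m$, then the preimage of this discrete set is in $\cU$.
Otherwise, we may assume that $g_m(n):=\spl(F(n),y_m)$ is $\cU_m$-unbounded for
all $m\in A$. The ultrafilters $g_m(\cU_m)$ are then pairwise distinct, so after
shrinking $A$ they contain pairwise disjoint sets $C_m$. The open sets
\[\{y\in O_{y_m}:y\neq y_m\land\spl(y,y_m)\in C_m\},\qquad m\in A,\]
are pairwise disjoint. Choose $B_m\in\cU_m$ such that $F[B_m]$ is a discrete
subset of the $m$'th of them. Then $F[\bigcup_{m\in A}B_m]$ is discrete.

Finally, let $g(\cU)$ be non-principal, and apply the claim to
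$\cW_m:=g(\cU_m)$. For $m\in A$, let $h'(m)$ be the least $m'\in A$ with
$\cW_{m'}=\cW_m$, and let $h$ take the value $h'(m)$ on $C_m$. Then
$h(g(\cU))=h'(\cV)$. If this ultrafilter were principal, infinitely many $\cW_m$
would equal $g(\cU)$, which is impossible. Hence it has $\cR$ as an image.
\end{proof}

We now isolate the part of the structure of a limit that we will be able to
retain.

\begin{defi}\label{def:approx}
Let $N$ be a submodel containing the ultrafilter $\cU$ and each of the
ultrafilters $\cU_i$, $i\in\omega$. The sequence $\langle\cU_i\rangle$, which
need not lie in $N$, \emph{approximates $\cU$ over $N$} if
\begin{enumerate}[label=(\alph*)]
\item every countable $\cA\subseteq\cU$ with $\cA\in N$ is included in all but
finitely many $\cU_i$, and
\item $\bigcup_{i\geq i_0}B_i\in\cU$ whenever $i_0\in\omega$ and
$B_i\in\cU_i\cap N$ for all $i\geq i_0$.
\end{enumerate}
\end{defi}

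\begin{prp}\label{prp:transfer}
Assume that every real lies in a submodel over which $\cU$ is approximated by
Laver ultrafilters. Then $\cU$ is Laver. The same holds for countable closed
ultrafilters. It also holds for discrete ultrafilters, provided that the terms
of each approximating sequence have pairwise non-isomorphic roots.
\end{prp}

\begin{proof}
Let $\langle\cP_k\rangle\in N$ be a sequence of finite partitions, and let $P_k$
be the piece of $\cP_k$ in $\cU$. By (a), for all $i$ beyond some $i_0$, every
$P_k$ lies in $\cU_i$. For these $i$, choose $B_i\in\cU_i\cap N$ inside
$P_0\cap\dots\cap P_i$ that meets at most $k+1$ pieces of each $\cP_k$. Then
$\bigcup_{i\ge i_0}B_i\in\cU$ meets at most $k(k+1)+1$ pieces of $\cP_k$.

Next, let $F:\omega\to2^\omega$ lie in $N$, and let $\eta$ be its limit along
$\cU$. For large $i$, $\eta$ is also its limit along $\cU_i$. In the countable
closed case, choose $B_i\in\cU_i\cap N$ such that $F[B_i]\subseteq[\eta|_i]$ has
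countable closure, and apply (b).

In the discrete case, we may assume that $F^{-1}(\eta)\notin\cU$, so that
$g(n):=\spl(F(n),\eta)$ is $\cU$-unbounded. By (a), the $g(\cU_i)$ are
eventually non-principal, and hence pairwise distinct. Discarding finitely many
$i$, we may assume that they are all non-principal and different from $g(\cU)$.
Pick $C_i\in N\cap g(\cU_i)\setminus g(\cU)$ with $0\notin C_i$. By (a), $C_i$
lies in only finitely many $g(\cU_{i'})$, so we can shrink it within $N$ until
it lies in none with $i'\neq i$. Subtracting from each $C_i$ the earlier ones
makes these sets pairwise disjoint. Now choose $B_i\in\cU_i\cap N$ inside
$g^{-1}[C_i]$ with $F[B_i]$ discrete. The sets $F[B_i]$ lie in pairwise disjoint
open sets, so their union is discrete.
\end{proof}

\section{Destroying and Preserving Ultrafilters}\label{sec:forcing}

We begin with the forcing that destroys a given non-principal ultrafilter $\cW$.
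It differs from that of \cite[Section 2]{rs} in allowing arbitrary closed sets
in conditions, which simplifies fusion. The use of even and odd steps in
Proposition \ref{prp:kill} is taken from that paper.

Let $\Pi$ be the set of $\cW$-unbounded $\pi:\omega\to\omega$ with
$\pi(n)\leq n$ for all $n$. For $\rho,\pi\in\Pi$, write $\rho\preceq\pi$ if
$\rho\le\pi$ pointwise and $\rho$ is constant on each fibre of $\pi$. Let
$\pi^{[l]}$ arise from $\pi$ by changing all values below $l$ to $0$. Then
$\pi^{[l]}\in\Pi$, $\pi^{[0]}=\pi$, and
\begin{equation}\label{eq:cut}
\rho\preceq\pi\ \land\ k\leq l\ \implies\ \rho^{[l]}\preceq\pi^{[k]}.
\end{equation}

\begin{defi}
A closed set $K\subseteq(2^\omega)^\omega$ is \emph{$\pi$-full} if for every
$v\in\prod_{l\in\omega}2^l$, there is $x\in K$ with $v(\pi(n))\subseteq x(n)$
for all $n$. The forcing $\bS(\cW)$ consists of the pairs $(\pi,K)$ such that
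$\pi\in\Pi$ and $K$ is $\pi$-full. We let $(\rho,L)\leq(\pi,K)$ if
$\rho\preceq\pi$ and $L\subseteq K$.
\end{defi}

\begin{lem}\label{lem:full}
Let $(\pi,K)\in\bS(\cW)$.
\begin{enumerate}
\item If $\rho\preceq\pi$, then $K$ is $\rho$-full.
\item If $K$ is covered by finitely many closed sets $K_i$, then some
$K\cap K_i$ is $\pi^{[l]}$-full for all large $l$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), given $v'$, choose $v$ with $v(\pi(n))\supseteq v'(\rho(n))$ for all
$n$. For (ii), let $V_i$ be the set of those $v$ that have a witness $x$ in
$K\cap K_i$. These sets are closed by compactness, and they cover
$\prod_l2^l$. So one of them contains all $v$ with a certain initial segment, of
length $l_0$ say. The corresponding $K\cap K_i$ is $\pi^{[l]}$-full for
$l\geq l_0$.
\end{proof}

Put $\Sigma_j:=\prod_{i<j}(2^i\cup\{\ast\})$. A \emph{fusion} below a condition
$p=(\pi_0,K_\emptyset)$ is a recursive construction of conditions
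$p_\sigma=(\pi_j,K_\sigma)$, for $\sigma\in\Sigma_j$, with $\pi_j=\pi_j^{[j]}$.
In step $j$, we choose a single $\rho\preceq\pi_j$ and conditions
$(\rho,K_{\sigma\cat\ast})\leq p_\sigma$ for all $\sigma\in\Sigma_j$. Then we set
\[
\begin{aligned}
\pi_{j+1}&:=\rho^{[j+1]},\qquad E_j:=\{n:\pi_{j+1}(n)=0<\pi_j(n)\},\\
K_{\sigma\cat s}&:=\{x\in K_\sigma:\forall n\in E_j\ (s\subseteq x(n))\}
\quad\text{for }s\in2^j.
\end{aligned}
\]
The set $E_j$ is a union of fibres of $\pi_j$, and $\pi_j\geq j$ on $E_j$. Hence
$K_{\sigma\cat s}$ is $\pi_{j+1}$-full: given $v'$, let $v(\pi_j(n))$ extend $s$
if $n\in E_j$, and extend $v'(\pi_{j+1}(n))$ otherwise. Note that the $E_j$ and
$\pi_0^{-1}(0)$ partition $\omega$ into sets outside $\cW$.

Treating the $\sigma\in\Sigma_j$ one after the other and using Lemma
\ref{lem:full}(i), we can strengthen any choice made in step $j$ so that all
$p_{\sigma\cat\ast}$ lie in a prescribed open dense set.

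\begin{lem}\label{lem:fusion}
Given a fusion below $p$ and $J\subseteq\omega$ with
$\bigcup_{j\in J}E_j\notin\cW$, there is $q_J\leq p$ such that for every $j$, the
set $\{p_\sigma:\sigma\in\Sigma_j^J\}$ is predense below $q_J$. Here,
$\Sigma_j^J:=\{\sigma\in\Sigma_j:\sigma^{-1}(\ast)=J\cap j\}$.
\end{lem}

\begin{proof}
Let $\pi$ have the value $j$ on $E_j$ for $j\notin J$, and the value $0$
elsewhere. Then $\pi\in\Pi$, and $\pi^{[j]}\preceq\pi_j$ for every $j$. Let
$K:=\bigcap_j\bigcup\{K_\sigma:\sigma\in\Sigma_j^J\}$. Given $v\in\prod_l2^l$,
let $\tau(j)$ be $\ast$ for $j\in J$ and $v(j)$ otherwise. The intersection
$\bigcap_jK_{\tau|_j}$ is non-empty by compactness, and its points are witnesses
for $v$. Hence $q_J:=(\pi,K)$ is a condition below $p$.

Let $(\rho,L)\leq q_J$ and $j\in\omega$. By Lemma \ref{lem:full}(ii),
$(\rho^{[l]},L\cap K_\sigma)$ is a condition for some $\sigma\in\Sigma_j^J$ and
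$l\geq j$. By (\ref{eq:cut}), it extends both $(\rho,L)$ and $p_\sigma$.
\end{proof}

\begin{prp}\label{prp:kill}
$\bS(\cW)$ is proper and has the Sacks property. In a Sacks extension that
contains an $\bS(\cW)$-generic filter, no nowhere dense ultrafilter includes
$\cW$.
\end{prp}

\begin{proof}
In every fusion, Lemma \ref{lem:fusion} applies to the set $J$ of even numbers
or to the set $J$ of odd numbers. Given a submodel $N$, carry out each step
inside $N$, with the conditions $p_{\sigma\cat\ast}$ of step $j$ in the first
$j$ open dense sets from $N$. Then $q_J$ is $N$-generic. If these conditions
decide $\dot f(k)$ in steps $2k$ and $2k+1$, then $q_J$ leaves at most
$|\Sigma_{2k+2}|$ possibilities for $\dot f(k)$. This bound does not depend on
$\dot f$, so the Sacks property follows.

Let $C\subseteq2^\omega$ be closed nowhere dense, and let $(\pi,K)$ be a
condition. For $j\geq1$, choose $t_j\in2^{<\omega}$ such that
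$[s\cat t_j]\cap C=\emptyset$ for all $s\in2^j$. Choose $0=l_0<l_1<\cdots$ with
$l_j\geq j+|t_j|$ for $j\geq 1$, and let $\rho(n):=j$ if
$l_j\leq\pi(n)<l_{j+1}$. The set
\[L:=\{x\in K:\forall j\geq1\ \forall n\in\rho^{-1}(j)\
\big((x(n)|_j)\cat t_j\subseteq x(n)\big)\}\]
is $\rho$-full: given $v'$, let $v(l)$ extend $v'(j)\cat t_j$ whenever
$j\geq1$ and $l_j\le l<l_{j+1}$. Every $x\in L$ satisfies $x(n)\notin C$ on the
set $\{n:\rho(n)\geq1\}\in\cW$.

In the extension, let $x$ lie in the closed sets of all conditions in the
generic filter. By density and Fact \ref{fct:sacks}(iii), the preimage of any
nowhere dense set under $x:\omega\to2^\omega$ is disjoint from a member of $\cW$.
\end{proof}

We turn to preservation. As in Shelah \cite{ui}, we need to preserve filters
that are not maximal as well.

\begin{defi}
Let $\cE\in\V$ be a free filter on a countable set $I$.
\begin{enumerate}
\item In an extension of $\V$, a subset of $I$ is \emph{$\cE$-large} if it meets
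every $\cE$-positive set from $\V$. A tree $T\subseteq I^{<\omega}$ is
\emph{$\cE$-large} if $\suc_T(s)$ is $\cE$-large for all $s\in T$.
\item $\cE$ is \emph{preserved} if every $\cE$-large set includes a member of
$\cE$.
\item A sequence $\ell\in I^\omega$ is \emph{$\cE$-diagonal over} a submodel $N$
if for each $H:I^{<\omega}\to\cE$ in $N$, we have $\ell(j)\in H(\ell|_j)$ for
all large $j$.
\end{enumerate}
\end{defi}

An ultrafilter is preserved if and only if it generates an ultrafilter. The
typical diagonal sequence is a generic real for the Laver forcing
$\mathbb{L}_\cE$, whose conditions are the trees with all successor sets from
the stem onwards in $\cE$.

\begin{fct}\label{fct:diag}
Let $\ell$ be $\cE$-diagonal over $N$.
\begin{enumerate}
\item Every infinite subsequence of $\ell$ is $\cE$-diagonal over $N$.
\item If all successor sets of the tree $T\in N$ are in $\cE$, then a tail of
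$\ell$ is a branch of $T$.
\item If $\V[G]$ is a Sacks extension by a forcing in $N$, and $G$ contains an
$N$-generic condition, then $\ell$ is $\cE$-diagonal over $N[G]$.
\end{enumerate}
\end{fct}

\begin{proof}
For (i), replace $H(s)$ by the intersection of the $H(t)$ over all subsequences
$t$ of $s$. For (ii), let $H(s)$ be the intersection of the sets $\suc_T(t)$
over all final segments $t\in T$ of $s$, including the empty one. Item (iii)
follows from Fact \ref{fct:sacks}(i) and $N[G]\cap\V=N$.
\end{proof}

In the next two lemmas, we work in an extension of $\V$ in which $\cE$ is
preserved, and force over it with $\bS(\cW)$.

\begin{lem}\label{lem:amalg}
Let $(\pi,K_\sigma)$ be finitely many conditions, each forcing that a set
$\dot Y_\sigma$ is $\cE$-large. Then there is $A\in\cE$ with the following
property. For every $m\in A$, there are a single $\pi'$ and conditions
$(\pi',K'_\sigma)\leq(\pi,K_\sigma)$ forcing $m\in\dot Y_\sigma$.
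\end{lem}

\begin{proof}
Enumerate all pairs $(\sigma,m)$, and define
$\pi=\rho_0\succeq\rho_1\succeq\cdots$ as follows. If $(\sigma,m)$ is the $k$'th
pair and some extension of $(\rho_k,K_\sigma)$ forces $m\in\dot Y_\sigma$, pick
such an extension $(\rho_{k+1},L_{\sigma,m})$. Otherwise, let
$\rho_{k+1}:=\rho_k$. Put $\rho(n):=\max\{k:\rho_k(n)\geq k\}$. The sets
$\{n:\rho_k(n)\geq k\}$ are decreasing members of $\cW$, and the $k$'th of them
is a union of fibres of $\rho_k$. Therefore $\rho\in\Pi$, and
$\rho^{[k]}\preceq\rho_k$ for all $k$.

The set $A_\sigma$ of those $m$ for which some extension of $(\rho,K_\sigma)$
forces $m\in\dot Y_\sigma$ is $\cE$-large. Choose $A\in\cE$ included in all
$A_\sigma$. Let $m\in A$, let $(\sigma,m)$ be the $k$'th pair, and let
$(\rho',L)$ witness $m\in A_\sigma$. Then
$(\rho'^{[k]},L)\leq(\rho_k,K_\sigma)$ by (\ref{eq:cut}), so $L_{\sigma,m}$ was
defined. Now take $K_\sigma':=L_{\sigma,m}$ and $\pi':=\rho_{k'}$ for a large
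$k'$.
\end{proof}

\begin{lem}\label{lem:successor}
Let $p$ force that $\dot T$ is an $\cE$-large tree, and let $\ell$ be
$\cE$-diagonal over a submodel $N$ containing $\cE,\cW,p,\dot T$. Then there is
a $\cW$-unbounded $g:\omega\to\omega$ such that for every infinite
$J\notin g(\cW)$, some $N$-generic $q\leq p$ forces that a tail of $\ell|_J$ is
a branch of $\dot T$.
\end{lem}

\begin{proof}
A \emph{position} consists of the first $j$ steps of a fusion below $p$ and a
sequence $t\in I^j$, such that each $p_\sigma$ with $\sigma\in\Sigma_j$ forces
$t|_{\sigma^{-1}(\ast)}\in\dot T$. By Lemma \ref{lem:amalg}, we can assign to
each position $a$ a set $A(a)\in\cE$ as follows: for $m\in A(a)$ and open dense
$D$, there is a position that prolongs $a$ by one step, has the sequence
$t\cat m$, and has all $p_{\sigma\cat\ast}$ in $D$. We say that it results from
\emph{feeding $m$ to $a$ using $D$}. Fix these assignments in $N$. Sequences are
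fed term by term, which is possible as long as each term lies in the set
assigned to the current position.

Let $D_0\supseteq D_1\supseteq\cdots$ be open dense sets in $N$ such that every
open dense set in $N$ includes one of them. We construct positions $a_k\in N$
and numbers $j_0<j_1<\cdots$ such that all of $\ell|_{[j_k,\omega)}$ can be fed
to $a_k$ using $D_k$.

Let $a_0$ be the position of length $0$. For $s\in I^{<\omega}$, let $H(s)$ be
the intersection of the sets $A(a)$, where $a$ results from feeding a (possibly
empty) final segment of $s$ to $a_0$ using $D_0$. Then $H\in N$, and any $j_0$
with $\ell(j)\in H(\ell|_j)$ for all $j\geq j_0$ is as required.

Given $a_k$ and $j_k$, let $H(s)$ instead be the intersection of the sets
$A(a)$, where $a$ results from feeding first $s|_{[j_k,i)}$ to $a_k$ using $D_k$
and then $s|_{[i,|s|)}$ using $D_{k+1}$, for some $i$ with $j_k\leq i\leq|s|$.
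(The empty intersection is $I$.) Again $H\in N$. Choose $j_{k+1}>j_k$ such that
$\ell(j)\in H(\ell|_j)$ for all $j\geq j_{k+1}$, and obtain $a_{k+1}$ by feeding
$\ell|_{[j_k,j_{k+1})}$ to $a_k$ using $D_k$.

The $a_k$ combine to a fusion whose step $j$ treats $\ell(j_0+j)$. Let $g$ have
the value $j_0+j$ on $E_j$, and $0$ elsewhere. If $J\notin g(\cW)$ is infinite,
then Lemma \ref{lem:fusion}, applied to $\{j:j_0+j\in J\}$, gives $q$.
\end{proof}

\begin{defi}
A countable support iteration $\bP_\alpha$ is \emph{admissible} if its $\beta$'th
iterand is forced to be trivial or of the form $\bS(\dot\cW_\beta)$, for each
$\beta<\alpha$. A family $\cZ\in\V$ of subsets of $\omega$ is \emph{safe for
$\bP_\alpha$} if each $\bP_\beta$, $\beta<\alpha$, forces that the next iterand
is trivial or that no non-principal image of $\dot\cW_\beta$ includes $\cZ$.
\end{defi}

By the usual iteration theorems (see \cite{abraham} and
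\cite[Chapter VI]{pif}), admissible iterations and their tails are proper and
have the Sacks property. Under \textsf{CH}, they satisfy the $\omega_2$-c.c.\ for
$\alpha\leq\omega_2$, and they preserve \textsf{CH} for $\alpha<\omega_2$.

\begin{prp}\label{prp:pres}
Let $\bP_\alpha$ be admissible, and assume that each $\bP_\beta$, $\beta<\alpha$,
preserves $\cE$. Let $p\in\bP_\alpha$ force that $\dot T$ is an $\cE$-large
tree, and let $\ell$ be $\cE$-diagonal over a submodel $N$ containing
$\cE,\bP_\alpha,p,\dot T$. Let $\cZ\subseteq[\omega]^\omega$ be non-empty and
safe for $\bP_\alpha$. Then there are $J\in\cZ$ and an $N$-generic $q\leq p$
forcing that a tail of $\ell|_J$ is a branch of $\dot T$.
\end{prp}

\begin{proof}
For $\alpha=0$, use Fact \ref{fct:diag}. If $\alpha=\beta+1$, let $G_\beta$
contain an $N$-generic extension of $p|_\beta$. Then $\ell$ is diagonal over
$N[G_\beta]$. If the last iterand is trivial, use Fact \ref{fct:diag} again.
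Otherwise, apply Lemma \ref{lem:successor} and pick
$J\in\cZ\setminus g(\cW_\beta)$. A condition in $G_\beta$ decides $J$.

Now let $\alpha$ be a limit ordinal. For $\beta<\alpha$ and $r\leq p$ with
$r|_\beta\in G_\beta$, define in $\V[G_\beta]$
\[T_\beta(r):=\{s:\exists r'\leq r\ (r'|_\beta\in G_\beta\land
r'\Vdash s\in\dot T)\}.\]
Recall that if $r'|_\beta\in G_\beta$, then any set in $\V$ that is dense below
$r'$ has an element whose restriction to $\beta$ is in $G_\beta$. It follows
that $T_\beta(r)$ is an $\cE$-large tree. So its successor sets include members
of $\cE$, and by Fact \ref{fct:sacks}(i), each of its nodes is the stem of a
subtree that lies in $(\mathbb{L}_\cE)^\V$. Fix any $J\in\cZ$. By Fact
\ref{fct:diag}, some tail $\ell'$ of $\ell|_J$ is a branch of $T_0(p)$, and
$\ell'$ is diagonal over $N$.

\begin{claim}
Let $\beta\leq\gamma<\alpha$ and the open dense set $D\subseteq\bP_\alpha$ lie
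in $N$, and let $G_\beta$ contain an $N$-generic condition. Assume that
$r\in N$, $r\leq p$, $r|_\beta\in G_\beta$, and that $\ell'$ is a branch of
$T_\beta(r)$. Then there is $r'\leq r$ in $D\cap N$ such that
$r'|_\beta\in G_\beta$ and $r'|_\gamma$ forces that $\ell'$ is a branch of
$\dot T_\gamma(r')$.
\end{claim}

\begin{proof}
Let $s\in T_\beta(r)$, as witnessed by $r_0$. Given $r_1\leq r_0$ in $D$, we can
extend $r_1|_\gamma$ to decide a tree in $(\mathbb{L}_\cE)^\V$ with stem $s$
that is included in $\dot T_\gamma(r_1)$. Strengthening $r_1$ only below
$\gamma$, and within $G_\gamma$, does not change $T_\gamma(r_1)$. By density,
there are thus $r_s\leq r$ in $D$ and $S_s\in(\mathbb{L}_\cE)^\V$ with stem $s$
such that
\[r_s|_\beta\in G_\beta\quad\text{and}\quad
r_s|_\gamma\Vdash S_s\subseteq\dot T_\gamma(r_s).\]
Choose the map $s\mapsto(r_s,S_s)$ in $N[G_\beta]$, so that its values lie in
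$N$. Let $H(t)$ be the intersection of the finitely many sets $\suc_{S_s}(t)$
with $s\subseteq t\in S_s$. There is $j_0$ such that $\ell'(j)\in H(\ell'|_j)$
for all $j\geq j_0$. For $s:=\ell'|_{j_0}\in T_\beta(r)$, the sequence $\ell'$
is a branch of $S_s$. Hence $r':=r_s$ works.
\end{proof}

Let $0=\beta_0<\beta_1<\cdots$ be elements of $N$ cofinal in $N\cap\alpha$, and
let $\langle D_n\rangle$ list the open dense subsets of $\bP_\alpha$ in $N$.
Start with $p_0:=p$, and alternate the claim with the properness extension lemma
\cite{abraham}. This yields $N$-generic conditions $q_n\in\bP_{\beta_n}$ with
$q_{n+1}|_{\beta_n}=q_n$, and $\bP_{\beta_n}$-names $\dot p_n$, such that $q_n$
forces:
\begin{enumerate}
\item $\dot p_n\in N\cap\bP_\alpha$ and
$\dot p_n|_{\beta_n}\in\dot G_{\beta_n}$,
\item if $n>0$, then $\dot p_n\leq\dot p_{n-1}$ and $\dot p_n\in D_{n-1}$,
\item $\ell'$ is a branch of $\dot T_{\beta_n}(\dot p_n)$.
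\end{enumerate}
As in the proof of the preservation of properness, $q:=\bigcup_nq_n$ forces all
$\dot p_n$ into the generic filter. So $q$ is $N$-generic, and we may assume
$q\leq p$. Each statement $\ell'|_j\in\dot T$ is decided by some $\dot p_n$, and
by (iii) it is decided positively.
\end{proof}

\section{Ultrafilters Surviving Short Iterations}\label{sec:supply}

Throughout this section, we assume \textsf{CH}. We produce two kinds of
ultrafilters that survive a given admissible iteration of length less than
$\omega_2$, and then close them under limits.

Let $\FIN$ be the set of non-empty finite subsets of $\omega$, and write $s<t$
if $\max s<\min t$. For a \emph{block sequence} $b(0)<b(1)<\cdots$, let $\FU(b)$
be the set of its non-empty finite unions. An ultrafilter $\cH$ on $\FIN$ is a
\emph{stable ordered-union ultrafilter} if for any $A_k\in\cH$, $k\in\omega$,
there is an infinite block sequence $b$ with $\FU(b)\in\cH$ and
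$\FU(b)\subseteq A_0$, such that each $A_k$ includes $\FU(b')$ for a tail $b'$
of $b$. Its \emph{core} is the filter
$\{A\subseteq\omega:\{s:s\subseteq A\}\in\cH\}$. The role of the core in
preservation questions was recognised by Eisworth \cite{eisworth}.

Blass \cite[Theorem 4.2]{blass} proved that for such $\cH$, every colouring of
the pairs $s<t$ with two colours is constant on the pairs from some member of
$\cH$. Consequently, the image $\min(\cH)$ is selective, and for any
$A_k\in\cH$, $k\in\omega$, there is $A\in\cH$ such that
\begin{equation}\label{eq:sou}
\forall s,t\in A\ \forall k\leq\max s\ (s<t\implies t\in A_k).
\end{equation}
It is known that $\mathbb{L}_\cH$ has the Laver property (see \cite{ngr} and the
references there). The characterisation from \cite{ho} gives a short proof.

\begin{lem}\label{lem:sou}
Every stable ordered-union ultrafilter $\cH$ is Laver. If its core is safe for
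the admissible iteration $\bP_\alpha$, then $\cH$ generates a stable
ordered-union ultrafilter after forcing with $\bP_\alpha$.
\end{lem}

\begin{proof}
Let $\cP_k$ be finite partitions of $\FIN$. Choose $A_k\in\cH$ such that for all
$i\leq k$ and $s\subseteq k+1$, the piece of $\cP_i$ containing $s\cup t$ is the
same for all $t\in A_k$. Let $\FU(b)\in\cH$ satisfy (\ref{eq:sou}). Each element
of $\FU(b)$ has the form $s\cup t$, where $s$ is a union of some of the blocks
$b(0),\dots,b(k)$, and $t$ is a union of later blocks. Since $\max b(k)\geq k$,
its piece in $\cP_k$ depends only on $s$ and on whether $t$ is empty. Hence
$\FU(b)$ meets at most $2^{k+2}$ pieces of $\cP_k$.

For the second assertion, by Fact \ref{fct:sacks}(i) it suffices to show that
$\cH$ is preserved. We use induction on $\alpha$. In the extension, the
ultrafilters that include $\cH$ form a closed subsemigroup of
$\beta(\FIN,\cup)$, so there is an idempotent $\cH'$ among them. Let $\dot Y$
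name a subset of $\FIN$, and let $p$ be a condition. Extending $p$ and
complementing $\dot Y$ if necessary, assume $p\Vdash\dot Y\in\dot\cH'$. Put
\[Y^\star:=\{s\in Y:\{t:s\cup t\in Y\}\in\cH'\}.\]
Then $Y^\star\in\cH'$, and $\{t:s\cup t\in Y^\star\}\in\cH'$ for all
$s\in Y^\star$ \cite[Lemma 4.14]{hs}. So the tree $T$ of finite block sequences
$c$ with $\FU(c)\subseteq Y^\star$ has its successor sets in $\cH'$, and is
therefore $\cH$-large.

In $\V$, let $N$ be a submodel containing $\cH,\bP_\alpha,p,\dot T$. For each
$H:\FIN^{<\omega}\to\cH$ in $N$, apply (\ref{eq:sou}) to the sets
$A_k:=\bigcap_cH(c)$, where $c$ ranges over the block sequences of subsets of
$k+1$. Stability now gives a block sequence $b$ with $\FU(b)\in\cH$ that is
diagonal over $N$. Let $\cZ:=\{J\in[\omega]^\omega:\FU(b|_J)\in\cH\}$. If $A$ is
in the core, then $\{j:b(j)\subseteq A\}\in\cZ$. So if an ultrafilter includes
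$\cZ$, its image under $j\mapsto\min b(j)$ includes the core. Thus $\cZ$ is
safe. By Proposition \ref{prp:pres}, an extension of $p$ forces
$\FU(b')\subseteq\dot Y$, where $b'$ is a tail of some $b|_J$ with $J\in\cZ$.
This set $\FU(b')$ is in $\cH$.
\end{proof}

The next three lemmas are needed only for part (D) of Theorem \ref{thm:main}.
Fix a bijection $e:\omega\to\bQ$. Measures with property (M1) below are known as
\emph{$P$-measures}; see \cite{bcm}.

\begin{lem}
There is a finitely additive probability measure $\mu$ on all subsets of
$\omega$ that vanishes on finite sets, gives $\{n:s\subseteq e(n)\}$ the measure
$2^{-|s|}$ for each $s\in2^{<\omega}$, and has the following properties, where
$\cD:=\{A:\mu(A)=1\}$.
\begin{enumerate}[label=(M\arabic*),leftmargin=3.2em]
\item For any sets $A_k$, there is $A$ with $\mu(A)\leq\sum_k\mu(A_k)$ and
$A_k\subseteq^\ast A$ for all $k$.
\item For any $A_k\in\cD$, there is $D\in\cD$ with $m'\in A_m$ for all $m<m'$ in
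$D$.
\end{enumerate}
\end{lem}

\begin{proof}
Starting from the prescribed values, we define $\mu$ on an increasing
$\omega_1$-chain of countable algebras, treating one sequence
$\langle A_k\rangle$ in each step. First extend $\mu$ to a countable algebra
containing all $A_k$. Write this algebra as an increasing union of finite
algebras $\cB_i$ with $A_0,\dots,A_i\in\cB_i$. Choose finite sets
$S_0<S_1<\cdots$, where $S_i$ consists of one point from each atom of $\cB_i$ of
positive measure. We pick the points in increasing order, each inside all sets
$A_m$ of measure one for which $m$ was picked before.

Let $\nu_i$ be the measure concentrated on $S_i$ that agrees with $\mu$ on
$\cB_i$. A limit of the $\nu_i$ along a non-principal ultrafilter extends $\mu$.
It gives measure one to $D:=\bigcup_iS_i$, and measure at most $\sum_k\mu(A_k)$
to $A:=\bigcup_k(A_k\setminus\bigcup_{i<k}S_i)$. Adjoin $D$ and $A$ to the
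algebra, using this limit measure.
\end{proof}

We fix such $\mu$ and $\cD$. Note that $\omega$ has finite partitions into sets
of arbitrarily small measure.

\begin{lem}\label{lem:measure}
After forcing with an admissible iteration, the formula
$\mu(Y):=\sup\{\mu(B):B\in\V\land B\subseteq Y\}$ extends $\mu$ to a finitely
additive measure on all subsets of $\omega$. It satisfies (M1) up to an
arbitrarily small error in the bound on $\mu(A)$.
\end{lem}

\begin{proof}
Let $\eps>0$ be rational. By taking unions of candidates, we see that
\begin{equation}\label{eq:cover}
\parbox{0.82\textwidth}{for any new sequence of sets $C_i\in\V$ with
$\mu(C_i)<4^{-i}\eps$, there is $\langle C_i'\rangle\in\V$ with
$C_i\subseteq C_i'$ and $\mu(C_i')<2^{-i}\eps$.}
\end{equation}
A sequence of sets from $\V$ with summable measures can, after removing finitely
many terms, be grouped into finite unions $C_i$ as in (\ref{eq:cover}). Hence
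(M1) holds, with an arbitrarily small error and with $A\in\V$, for new sequences
of sets from $\V$.

Next, we show by induction on the length of the iteration that $\cD$ is
preserved. Let $p$ force that $\dot Y$ is $\cD$-large, and let $N$ be a submodel
containing these objects. For each $H:\omega^{<\omega}\to\cD$ in $N$, apply (M2)
to $A_m:=\bigcap_sH(s)$, where $s$ ranges over the increasing sequences bounded
by $m$. By (M1), the resulting sets have a pseudo-intersection in $\cD$. Its
increasing enumeration $\ell$ is diagonal over $N$. For $0<\eps<1$, the family
$\{J:\mu(\ell[J])>1-\eps\}$ is safe, because finitely many of its members have
empty intersection. Apply Proposition \ref{prp:pres} to the tree
$\dot Y^{<\omega}$. By density, $Y$ includes sets from $\V$ of measure
arbitrarily close to $1$. Applying (\ref{eq:cover}) to their complements, we get
$Y\supseteq\omega\setminus\bigcap_iC_i'\in\cD$.

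Now let $Y$ be arbitrary, and suppose that $r:=\mu(Y)+\mu(\omega\setminus Y)<1$.
Take increasing sets $B_k\in\V$ with $\mu(B_k)\to r$, each the union of a ground
model subset of $Y$ and a ground model subset of $\omega\setminus Y$. Applying
the first paragraph to their successive differences, we find a positive
$C\in\V$ that is almost disjoint from every $B_k$. Either $C$ has a positive
subset in $\V$ that is disjoint from $Y$, or $Y\cup(\omega\setminus C)$ is
$\cD$-large, in which case $C$ has a positive subset in $\V$ that is included in
$Y$. Adding this subset to $B_k$, for large $k$, contradicts the definition of
$r$. So inner and outer approximation by sets from $\V$ give the same value, and
both assertions follow.
\end{proof}

\begin{lem}\label{lem:M}
Let $\mu(B)>0$, and let $\cR$ be selective. There is an ultrafilter
$\cM\supseteq\cD|B$ that generates a discrete ultrafilter with root $\cR$ in
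every extension by an admissible iteration in which $\cR$ generates a selective
ultrafilter.
\end{lem}

\begin{proof}
Call a family of sets \emph{exhausting} if its finite unions have measures
arbitrarily close to $1$. Fix pairwise disjoint sets $X_l^0\subseteq B$ of
positive measure, $l\in\omega$. Using \textsf{CH} and diagonalising at limit
steps, construct sets $X_l^\xi\subseteq X_l^0$ of positive measure,
$\xi<\omega_1$, such that for $\xi<\zeta$ we have $X_l^\zeta\subseteq X_l^\xi$
for all large $l$, and such that
\begin{equation}\label{eq:exh}
\parbox{0.82\textwidth}{for any exhausting families $\cB_l$, $l\in\omega$, there
is $\xi$ such that each $X_l^\xi$ is included in a member of $\cB_l$.}
\end{equation}
(It suffices to treat countable families.) Let $\cM$ be generated by the sets
$\bigcup_{l\in A}X_l^\xi$ with $A\in\cR$ and $\xi<\omega_1$. Clearly
$\cD|B\subseteq\cM$.

Statement (\ref{eq:exh}) remains true in the extension. To see this, let the map
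$i\mapsto l(i)$ in $\V$ take every value infinitely often. Choose finite
families $\cA_i\in\V$ of subsets of members of $\cB_{l(i)}$ with
$\mu(\bigcup\cA_i)>1-4^{-i}$. We may assume that all candidates for $\cA_i$ are
finite families satisfying this inequality. The intersections of one set from
each candidate form a family $\cA_i'$ that refines $\cA_i$, with
$\mu(\bigcup\cA_i')>1-2^{-i}$. Now apply (\ref{eq:exh}) in $\V$ to the families
$\bigcup_{l(i)=l}\cA_i'$.

Work in the extension, which may be trivial. Taking
$\cB_l=\{Y,\omega\setminus Y\}$ shows that $\cM$ generates an ultrafilter.

Let $g:\omega\to\omega$ be $\cM$-unbounded. The measures of the fibres of $g$
are summable, so by Lemma \ref{lem:measure}, a set of arbitrarily small measure
almost includes all but finitely many fibres. Hence the sets on which $g$ is
constant or finite-to-one form an exhausting family. For suitable $\xi$ and
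$A\in\cR$, one of two cases occurs.
\begin{enumerate}[label=(\alph*)]
\item $g$ is constant on each $X_l^\xi$, $l\in A$. By selectivity, we may assume
that these constants are pairwise distinct.
\item $g$ is finite-to-one on each $X_l^\xi$, $l\in A$. Delete from $X_l^\xi$
the finitely many points at which $g<l$. By (\ref{eq:exh}), the union $X$ of
what remains is in $\cM$, and $g$ is finite-to-one on $X$. Take $h\in\V$ such
that the fibre of $g|_X$ through $m$ is bounded by $h(m)$. By (M2) for
$A_m:=\{n:n>h(m)\}$, the function $g$ is injective on a member of $\cM$.
\end{enumerate}
Thus $g(\cM)$ is isomorphic to $\cR$ or to $\cM$, and $\cR$ is a root of $\cM$.

Finally, let $F:\omega\to2^\omega$. Call a set \emph{nearly discrete} if it has
only finitely many non-isolated points. We claim that the sets with nearly
discrete $F$-image form an exhausting family. Let $\nu$ be the Borel measure
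with $\nu(O)=\mu(F^{-1}[O])$ for clopen $O$, and let $\eps>0$. Since
$\sum_y\nu(\{y\})\leq1$, we can choose clopen neighbourhoods $O_y$ for all but
finitely many $y\in F[\omega]$ such that $\sum_y\nu(O_y)<\eps$. Let $Z$ almost
include all $F^{-1}[O_y]$, with $\mu(Z)<2\eps$. Then $F[\omega\setminus Z]$ is
nearly discrete, as claimed.

Let $\eta$ be the limit of $F$ along $\cM$. We may assume that
$F^{-1}(\eta)\notin\cM$. Consider $g(n):=\spl(F(n),\eta)$. In case (b), $F$ maps
a member of $\cM$ onto a sequence that converges to $\eta$ and omits $\eta$. In
case (a), by (\ref{eq:exh}) and the claim, $F$ maps a member of $\cM$ onto a
union of nearly discrete sets that lie in pairwise disjoint open sets. This is a
union of two discrete sets, one of which has its preimage in $\cM$.
\end{proof}

From now on, we treat the four parts of Theorem \ref{thm:main} simultaneously.
For each of them, we fix a free filter $\cG$ and a class $\cC$ of nowhere dense
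ultrafilters.
\begin{center}
\begin{tabular}{c|p{0.47\textwidth}|p{0.33\textwidth}}
 & $\cG$ & $\cC$\\ \hline
(A) & on $\bQ$, generated by the complements of scattered sets & Laver\\
(B) & on $\bQ$, generated by the complements of discrete sets
 & Laver and countable closed\\
(C) & the Fubini product $\Fr\otimes\Fr$ on $\omega\times\omega$
 & Laver, countable closed and discrete\\
(D) & $\cD$ & discrete
\end{tabular}
\end{center}

\begin{defi}
A filter is \emph{basic} if it is the restriction of $\cG$ or of $\Fr$ to a
positive set. Let $\cK$ be the least family of filters on $\omega$ that contains
the principal ultrafilters and is closed under limits along basic filters.
\end{defi}

The family $\cK$ has size $\mathfrak c$. By induction, it is closed under
restriction to positive sets. Indeed, if $B$ is positive for
$\cF=\lim_{m\to\cE}\cF_m$, then the set $A$ of those $m$ for which $B$ is
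$\cF_m$-positive is $\cE$-positive, and $\cF|B=\lim_{m\to\cE|A}\cF_m|B$.

\begin{prp}\label{prp:supply}
Let $\bP_\alpha$ be admissible, with $\alpha<\omega_2$. There are ultrafilters
$\cR_k$, $k\in\omega$, that are forced to generate pairwise non-isomorphic
selective ultrafilters, such that the following holds. For every $\cF\in\cK$ and
$k\in\omega$, some ultrafilter including $\cF$ is \emph{$k$-good}, meaning that
it is forced to generate an ultrafilter in $\cC$, which in cases (C) and (D) has
the root $\cR_k$.
\end{prp}

\begin{proof}
Carry out the usual construction of a stable ordered-union ultrafilter from
\textsf{CH} and Hindman's theorem \cite{blass} along the tree $2^{<\omega_1}$,
splitting the current block sequence into its even and odd terms at each node.
This gives stable ordered-union ultrafilters $\cH_\gamma$, $\gamma<\omega_2$,
such that no ultrafilter includes two of their cores.

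Each $\dot\cW_\beta$ is forced to have only $\omega_1$ images. By the
$\omega_2$-c.c., all but $\omega_1$ of the cores are therefore safe for
$\bP_\alpha$. For these $\gamma$, Lemma \ref{lem:sou} applies, and the
$\min(\cH_\gamma)$ generate pairwise distinct selective ultrafilters.
Isomorphism classes in the extension have size $\omega_1$. So, by the chain
condition again, for each such $\gamma$ there are at most $\omega_1$ such
$\gamma'$ for which some condition forces an isomorphism. We can thus choose
$\gamma_k$ with safe cores such that the $\cR_k:=\min(\cH_{\gamma_k})$ are as
required.

By Lemma \ref{lem:limits} and Fact \ref{fct:sacks}(ii), if $\cV$ is
non-principal and $k$-good and each $\cU_m$ is $m$-good, then
$\lim_{m\to\cV}\cU_m$ is $k$-good. Principal ultrafilters are $k$-good. By
induction on $\cK$, it therefore suffices to extend each basic filter to a
$k$-good ultrafilter. For $\Fr|B$, take a copy of $\cR_k$ on $B$. It remains to
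consider $\cG|B$.

\emph{Case} (A). The set $B$ includes a non-empty set $B'$ without isolated
points. Recursively define an injection
$\varphi:\FIN\cup\{\emptyset\}\to B'$ such that $\varphi(s\cup\{m\})$ agrees with
$\varphi(s)$ below $m$ whenever $s\subseteq m$. Then
$\varphi(s\cup t)\to\varphi(s)$ as $\min t\to\infty$, so $\varphi[\FU(b)]$ has
no isolated points for any infinite block sequence $b$. Hence
$\varphi(\cH_{\gamma_k})$ includes $\cG|B$.

\emph{Case} (B). We adapt Baumgartner's example of a non-discrete sum
\cite[Section 2]{baumgartner}. Let $B^{(0)}:=B$, and obtain $B^{(l+1)}$ by
removing the isolated points of $B^{(l)}$. As $B$ is not a finite union of
discrete sets, no $B^{(l)}$ is empty. So there are injections
$\varphi_l:\omega^{\leq l}\to B$ with $\varphi_l(s)\in B^{(l-|s|)}$ and
$\varphi_l(s\cat m)\to\varphi_l(s)$ as $m\to\infty$. Write $\cR$ for $\cR_k$ and
$\cR^j$ for its $j$'th Fubini power, and consider
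\[\cV:=\lim_{j\to\cR}\ \lim_{l\to\cR}\ \varphi_l(\cR^j).\]
It contains $B$, and it is $k$-good by Lemma \ref{lem:limits}(i) and (ii). If
$X\in\cV$, then there are $j<j'\leq l$ with
$X\in\varphi_l(\cR^j)\cap\varphi_l(\cR^{j'})$. For $\cR^j$-almost all $s$, the
point $\varphi_l(s)$ lies both in $X$ and in the closure of
$X\cap\varphi_l[\omega^{j'}]$. So $X$ is not discrete, and $\cG\subseteq\cV$.

\emph{Case} (C). The set $A$ of those $m$ for which the $m$'th column of $B$ is
infinite is itself infinite. For $m\in A$, place a copy of $\cR_m$ on this
column, and take the limit along a copy of $\cR_k$ on $A$.

\emph{Case} (D). Apply Lemma \ref{lem:M}.
\end{proof}

\begin{cor}\label{cor:split}
If $\cF\in\cK$ and $g(\cF)$ is free, then the underlying set of $g(\cF)$ can be
partitioned into infinitely many $g(\cF)$-positive sets.
\end{cor}

\begin{proof}
As $\cK$ is closed under restrictions, it suffices to show that $g(\cF)$ is not
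an ultrafilter. Suppose that it is, and call it $\cW$. By Proposition
\ref{prp:supply} for the one-step iteration $\bS(\cW)$, the ultrafilter $\cW$ is
an image of a $0$-good ultrafilter. So it generates a nowhere dense ultrafilter
after forcing with $\bS(\cW)$, contrary to Proposition \ref{prp:kill}.
\end{proof}

\section{The Models}\label{sec:models}

We are now ready to construct the ultrafilter that survives the entire
iteration. Let $\V_0$ satisfy \textsf{GCH} and $\diamondsuit(S)$, where
$S=\{\beta<\omega_2:\operatorname{cf}(\beta)=\omega_1\}$. In $\V_0$, fix one of
the four cases, and let $\bK$ consist of the free filters in $\cK$, larger
filters being stronger conditions. This forcing is $\sigma$-closed, since an
increasing sequence $\langle\cF_i\rangle$ has the bound $\lim_{i\to\Fr}\cF_i$.

Let $\Gamma$ be $\bK$-generic, and put $\V:=\V_0[\Gamma]$ and
$\cU:=\bigcup\Gamma$. As $\bK$ is closed under restrictions, $\cU$ is an
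ultrafilter. Each countable subset of $\cU$ is included in a member of $\Gamma$.
Since $\bK$ has size $\omega_1$ and adds no countable sequences, \textsf{CH} and
$\diamondsuit(S)$ hold in $\V$, $\mu$ keeps its properties, and $\cG$ and $\cK$
are unchanged. Thus \S\ref{sec:supply} applies in both $\V_0$ and $\V$.

\begin{lem}\label{lem:promise}
Let $\cF\in\Gamma$, and let $g$ be $\cU$-unbounded. There is a function $h$ such
that $\pi:=h\circ g$ satisfies $\cG\subseteq\pi(\cU)$, and such that every
$X\in\cU$ has $\cF$-positive intersection with some fibre of $\pi$.
\end{lem}

\begin{proof}
Let $\cF'\supseteq\cF$ be any condition for which $g(\cF')$ is free. By
Corollary \ref{cor:split}, there is a map $h$ onto the underlying set of $\cG$
such that all fibres of $\pi=h\circ g$ are $\cF'$-positive. The condition
\[\cF'':=\lim_{m\to\cG}\cF'|\pi^{-1}(m)\]
extends $\cF'$ and satisfies $\pi(\cF'')=\cG$. It contains the complement of
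every set that meets no fibre $\cF$-positively. The lemma follows by density.
\end{proof}

Fix a partition of $\omega$ into infinite sets $J_i$, $i\in\omega$. The next
lemma contains all further uses of genericity.

\begin{lem}\label{lem:generic}
The following hold in $\V$, for any parameter $z$.
\begin{enumerate}
\item Let $\bP_\alpha$ be admissible, with $\alpha<\omega_2$ and
$\langle\cR_k\rangle$ as in Proposition \ref{prp:supply}, and let $\pi$ be
$\cU$-unbounded. There is a submodel $N\ni z$ over which $\cU$ is approximated
by a sequence $\langle\cU_i\rangle$ such that each $\cU_i$ is $i$-good, and
there are pairwise disjoint sets $C_i\in\pi(\cU_i)\cap N$.
\item There are a submodel $N\ni z$, $\cU$-unbounded maps $\pi_i\in N$, pairwise
disjoint sets $B_j$, and a sequence $\ell$ that is $\cU$-diagonal over $N$, such
that
\begin{enumerate}[label=(\alph*)]
\item $\ell(j)\in B_j$, and $\pi_i$ is constant on $B_j$ for $j\in J_i$,
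\item each member of $\cU\cap N$ includes all but finitely many $B_j$,
\item $\bigcup_{j\in J}B_j\in\cU$ whenever $J_i\subseteq^\ast J$ for all $i$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
In $\V_0$, fix names for the given objects and a condition $\cF_0$ forcing the
hypotheses. Let $M$ be a submodel containing these, and let
$\cF_0\subseteq\cF_1\subseteq\cdots$ be an $M$-generic sequence of conditions in
$M$. If $\Gamma$ contains all $\cF_i$, then $N:=M[\Gamma]$ is a submodel in $\V$
with the same reals as $M$. Every countable subset of $\cU$ that lies in $N$ is
included in some $\cF_i$. Moreover, each statement in $N$ about the values of
names from $M$ is decided by some $\cF_i$. The recursions below can therefore be
carried out in $\V_0$, on names, and they work for all such $\Gamma$ at once. By
density, it suffices in each case to find a condition $\cF$ that includes all
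$\cF_i$ and contains the unions that are required to be in $\cU$.

(i) We choose the $C_i$ recursively, outside $\pi(\cU)$, while thinning out the
sequence $\langle\cF_i\rangle$. At step $i$, we may assume that $\pi(\cF_i)$ is
free and contains the complements of the earlier $C_{i'}$. By Corollary
\ref{cor:split}, there is a $\pi(\cF_i)$-positive set $C_i\in N$ that is not in
$\pi(\cU)$ and is disjoint from the earlier ones. By Proposition
\ref{prp:supply}, there is an $i$-good $\cU_i\in N$ including
$\cF_i|\pi^{-1}[C_i]$. This secures clause (a) of Definition \ref{def:approx}.
Let $\langle B_{i,j}:j\in\omega\rangle$ be a decreasing base of $\cU_i\cap N$.
Clause (b) is secured by
\[\cF:=\lim_{i\to\Fr}\ \lim_{j\to\Fr}\ \cF_i|B_{i,j}.\]

(ii) Let $\pi_i\in N$ be given by Lemma \ref{lem:promise} for $\cF_i$ and the
identity. List $\cU\cap N$ as $\langle X_k\rangle$, and the maps
$\omega^{<\omega}\to\cU$ in $N$ as $\langle H_k\rangle$. We choose
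$B_j\in N\setminus\cU$ and $\ell(j)$ recursively. For $j\in J_i$, let $B_j$ be
an $\cF_i$-positive intersection of a fibre of $\pi_i$ with
\[\bigcap_{k\leq j}\big(X_k\cap H_k(\ell|_j)\big)\setminus
\bigcup_{k<j}B_k\in\cU\cap N,\]
and let $\ell(j)$ be any point of $B_j$. Finally, put
\[\cF:=\lim_{i\to\Fr}\ \lim_{j\to\Fr|J_i}\ \cF_i|B_j.\qedhere\]
\end{proof}

\begin{thm}\label{thm:survive}
In $\V$, let $\bP_\alpha$ be admissible, with $\alpha<\omega_2$, and assume that
every non-principal image of $\cU$ is safe for $\bP_\alpha$. Then $\bP_\alpha$
forces that $\cU$ generates an ultrafilter in $\cC$.
\end{thm}

\begin{proof}
We use induction on $\alpha$. Let $G$ denote the $\bP_\alpha$-generic filter.

\begin{claim}\label{claim:fibres}
For every $Y\subseteq\omega$ in $\V[G]$ and every $\cU$-unbounded $\pi\in\V$,
there is $X\in\cU$ such that each set $X\cap\pi^{-1}(m)$ is included in $Y$ or
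disjoint from $Y$.
\end{claim}

\begin{proof}
Given a condition $p$ and a name $\dot Y$, apply Lemma \ref{lem:generic}(i) with
$\bP_\alpha,p,\dot Y,\pi\in N$, and let $G$ contain an $N$-generic extension of
$p$. Each $\cU_i$ generates an ultrafilter. By the elementarity of $N[G]$, there
are thus $B_i\in\cU_i\cap N$ with $B_i\subseteq\pi^{-1}[C_i]$, each included in
$Y$ or disjoint from $Y$. By Fact \ref{fct:sacks}(i) for the filters generated
by the families $\cU_i\cap N$, we may assume that $\langle B_i\rangle\in\V$.
Then $X:=\bigcup_iB_i\in\cU$, and each fibre of $\pi$ meets at most one $B_i$.
\end{proof}

To see that $\cU$ is preserved, let $p$ force that $\dot Y$ is $\cU$-large.
Apply Lemma \ref{lem:generic}(ii) with $\cU,\bP_\alpha,p,\dot Y\in N$. By (c),
the family
\[\cZ:=\Big\{J\subseteq\omega:\bigcup_{j\in J}B_j\in\cU\Big\}\]
is a non-principal image of $\cU$, so it is safe. By the inductive hypothesis,
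Proposition \ref{prp:pres} applies to the tree $\dot Y^{<\omega}$. It gives
$J\in\cZ$ and an $N$-generic $q\leq p$ forcing that $\ell(j)\in\dot Y$ for all
but finitely many $j\in J$.

Let $q\in G$, and fix $i$. Claim \ref{claim:fibres} for $\pi_i$ has a witness
$X\in\cU\cap N$. For all but finitely many $j\in J\cap J_i$, the set $B_j$ is
included in $X$ and in a single fibre of $\pi_i$, and it contains the point
$\ell(j)\in Y$. For these $j$, it follows that $B_j\subseteq Y$. Since
$\bP_\alpha$ adds no unbounded reals, there is $J'\in\V$ with
$J_i\subseteq^\ast J'$ for all $i$, such that $B_j\subseteq Y$ for all
$j\in J\cap J'$. By (c), $J\cap J'\in\cZ$. Hence $Y$ includes a member of $\cU$.

Finally, let a condition $p$ and a name for a real be given. Take a submodel $N$
containing them and $\bP_\alpha$, and $\langle\cU_i\rangle$, as in Lemma
\ref{lem:generic}(i). Let $G$ contain an $N$-generic extension of $p$. We check
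that $\langle\cU_i\rangle$ approximates $\cU$ over $N[G]$. By Fact
\ref{fct:sacks}(i), a sequence of members of $\cU$ in $N[G]$ can be shrunk to
one in $N$, which gives clause (a). Each member of $\cU_i\cap N[G]$ includes a
member of $\cU_i\cap N$, so clause (b) follows as in the proof of the claim. By
Proposition \ref{prp:transfer} and density, $\cU$ generates a member of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In an extension of $\V$, call a non-principal ultrafilter \emph{foreign} if none
of its images includes $g(\cU)$ for a $\cU$-unbounded $g\in\V$. Define an
admissible iteration $\bP_{\omega_2}$ over $\V$ as follows. If the
$\diamondsuit(S)$-sequence codes a $\bP_\beta$-name $\dot\cW_\beta$ at $\beta$,
and its value is a foreign ultrafilter, force with $\bS(\cW_\beta)$. Otherwise,
force trivially. Let $G$ be generic.

Theorem \ref{thm:survive} applies to every $\bP_\alpha$ with $\alpha<\omega_2$.
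Every real of $\V[G]$ appears at such a stage, so $\cU$ generates an ultrafilter
in $\cC$ in $\V[G]$.

Suppose that $\cW\in\V[G]$ is foreign. By the standard reflection argument,
there is $\beta\in S$ at which the $\diamondsuit(S)$-sequence codes a name for
$\cW\cap\V[G_\beta]$. This ultrafilter is foreign in $\V[G_\beta]$, so it is
$\cW_\beta$. Since $\V[G]$ is a Sacks extension of $\V[G_\beta]$, Proposition
\ref{prp:kill} shows that $\cW$ is not nowhere dense.

Now let $\cW$ be a non-principal nowhere dense ultrafilter in $\V[G]$. It is not
foreign, so by Lemma \ref{lem:promise} it has an image $\cW'$ with
$\cG\subseteq\pi(\cU)\subseteq\cW'$ for some $\pi\in\V$. As $\pi(\cU)$ generates
an ultrafilter, every member of $\cW'$ includes a $\cG$-positive set $X\in\V$.

In case (A), $X$ is not scattered, and in case (B), it is not discrete. In case
(C), $X$ has infinitely many infinite columns, so $\cW'$ is not a $P$-point. In
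case (D), every clopen set covering $e[X]$ has measure at least $\mu(X)>0$, so
the closure of $e[X]$ is not null. In each case, $\cW'$ lies outside the class
that is claimed to be empty, and hence so does $\cW$. As that class consists of
nowhere dense ultrafilters, it has no non-principal members.
\end{proof}

\section*{Open Problems}

Our witnesses are preserved from a model of \textsf{CH}, whereas the Laver
ultrafilters in the model without $P$-points from \cite{ho} exist generically.
We do not know whether the two results can be combined.

\begin{problem}
Is it consistent that Laver ultrafilters exist generically while there are no
discrete ultrafilters?
\end{problem}

The method is also tied to iterations of length $\omega_2$.

\begin{problem}
Are the four statements of Theorem \ref{thm:main} consistent with
$\mathfrak c>\omega_2$?
\end{problem}

\end{document}
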